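\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defprop}[theorem]{Definition/Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cl}{\mathrm{cl}}

\title{A short proof of the equivalence of the distances on a masure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'ebert attached a distance on a masure $\I$ to each sector-germ, and proved
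that germs of the same sign give equivalent distances. It follows that a
Kac-Moody group acts on its masure by Lipschitz maps. We give a short proof of
this theorem, directly from the axioms of masures. It replaces the splitting of
apartments along walls by a compactness argument on a segment. The same
argument shows that the vertices of type $0$ form a discrete set for the mixed
distances, without appeal to any finiteness theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Masures play for Kac-Moody groups over valued fields the role that Bruhat-Tits
buildings play for reductive groups. They were constructed by Gaussent and
Rousseau \cite{GR08}, \cite{Rou16} and axiomatized by Rousseau \cite{Rou11}. A
masure $\I$ is covered by copies of a real affine space $\A$, its apartments.
Two points need not share an apartment, and an infinite Weyl group $W^v$
preserves no norm on $\A$. The usual metric of a building therefore has no
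direct analogue.

In \cite{Heb21}, H\'ebert found a substitute. Let $C\subset\A$ be the
fundamental chamber. A sector-germ $\s$ allows one to translate any $x\in\I$
towards $\s$ by a vector $u\in\Cb$; call the result $x+_\s u$. Given a norm on
$\A$, put
\[d_\s(x,x')=\inf\{|u|+|u'| \ :\ u,u'\in\Cb,\ x+_\s u=x'+_\s u'\}.\]
The main theorem of \cite{Heb21} says that, up to bi-Lipschitz equivalence,
this distance depends only on the sign of $\s$. We reprove it here
(Theorem~\ref{thmMain}), together with the properties that make these distances
useful (Corollary~\ref{corSigned}):
\begin{itemize}
\item every apartment inherits its affine topology,
\item the retractions whose center has the sign of $\s$ are Lipschitz, and
those with center $\s$ are $1$-Lipschitz,
\item a group $G$ acting strongly transitively on $\I$ acts by Lipschitz maps.
\end{itemize}
We also reprove the theorem of \cite{Heb21} on mixed distances, including the
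discreteness of the set of vertices of type $0$ (Theorem~\ref{thmMixed}). The
results of \cite{Heb21} on completeness, geodesics, contractibility and the
comparison of the two signs are not revisited.

\medskip

The only earlier proof of the main theorem that we know is the original one
\cite[3.1 and 4.5]{Heb21}. It reduces to two adjacent germs $\s$ and $\q$. It
then cuts an apartment containing $\s$ into two half-apartments, each of which
extends to an apartment containing $\q$ (the sundial configuration), and it
compares the two retractions on each half. This requires a description of the
apartments sharing a half-apartment, as well as Rousseau's results on
parallelism, on gluing half-apartments and on the ``propri\'et\'e du Y''
\cite[4.7, 2.9, 4.9]{Rou11}. The discreteness statement is deduced there from
the finiteness theorem \cite[Theorem~5.6]{Heb17}. We use none of these results,
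nor the later descriptions of intersections of apartments \cite{Heb20},
\cite{Heb22}, \cite{Heb26}.

Here is our argument. It is enough to bound $d_\q(x,x+_\s u)$ by a multiple of
$|u|$. By compactness, the segment from $x$ to $x+_\s u$ breaks into finitely
many pieces, each lying in an apartment that contains $\q$. Seen from $\q$,
such a piece is directed by $wu$ for some $w\in W^v$. The difficulty is that
$W^v$ is infinite. But if $\s$ and $\q$ are adjacent, the translations $+_\s$
and $+_\q$ agree along their common panel. So $w$ fixes this panel, and it is
either the identity or one given simple reflection. It only remains to add up
the lengths of the pieces.

Several ingredients are borrowed. The construction of the distances, the
reductions to adjacent germs and to pairs $(x,x+_\s u)$, and the deduction of
the corollaries follow \cite{Heb21}. Cutting a segment by compactness goes back
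to \cite[4.4]{GR08}. Proposition~\ref{propAdj}~(1) is essentially a case of
\cite[Proposition~4.7]{Rou11}, for which we give a direct proof. For Euclidean
buildings, it is classical that adjacent chambers at infinity have equal or
adjacent germs at every point (see for instance \cite{Par00}). Our contribution
is the observation that this local fact, in the form of
Proposition~\ref{propAdj}~(2), is all that the theorem needs.

\medskip

Section~\ref{secMasures} recalls the axioms and extracts the cases that we use.
Section~\ref{secSplit} contains the geometric argument. The main theorem is
proved in Section~\ref{secSigned}, and mixed distances are treated in
Section~\ref{secMixed}.

\section{Masures}\label{secMasures}

Our framework is that of \cite[Section~2]{Heb21}, except that we make no
thickness assumption. Everything in this section is standard; see
\cite[Sections~1 and~2]{Rou11}.

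\subsection{Standard apartment}

Let $Y$ be a free $\Z$-module of finite rank and $\A=Y\otimes\R$. Let
$(\alpha_i)_{i\in I}$ in $\mathrm{Hom}(Y,\Z)$ and $(\alpha_i^\vee)_{i\in I}$ in
$Y$ be linearly independent families such that $(\alpha_j(\alpha_i^\vee))$ is a
Kac-Moody matrix. Let $\Delta$ be its set of roots. The Weyl group $W^v$ is
generated by the reflections $r_i:v\mapsto v-\alpha_i(v)\alpha_i^\vee$. For
$J\subset I$, let $F^v(J)$ be the cone on which $\alpha_j=0$ for $j\in J$ and
$\alpha_j>0$ for $j\notin J$. We write
\[C=F^v(\emptyset),\qquad F_i=F^v(\{i\}).\]
By \cite[Proposition~3.12]{Kac}, for $u\in\Cb$ and $w\in W^v$:
\begin{itemize}
\item[(W1)] if $wu\in\Cb$, then $wu=u$;
\item[(W2)] the stabilizer of $u$ is $\{1\}$ if $u\in C$, and $\{1,r_i\}$ if
$u\in F_i$;
\item[(W3)] $u-wu\in\sum_{i\in I}\R_+\alpha_i^\vee$.
\end{itemize}

The cones $F=\pm wF^v(J)$ are the \emph{vectorial faces}. Such a face is
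\emph{spherical} if its stabilizer is finite, as is the case for $\pm C$ and
$F_i$. An interval or a ray is \emph{preordered} (resp.\ \emph{generic}) if it
is directed by a vector of a vectorial face (resp.\ of a spherical one). A
\emph{sector-face} is a set $x+F$. Its \emph{shortenings} are the sets $x+v+F$
with $v\in\Fb$, and they generate a filter, its \emph{germ}. When $F=\pm wC$,
one speaks of a \emph{sector} and of a \emph{sector-germ} of sign $\pm$. (If
$W^v$ is finite, we regard the sign as part of the data.) The germ of $\pm C$
is denoted by $\pm\infty$.

Consider the half-spaces $\{\alpha+k\geq0\}$ with $\alpha\in\Delta$ and
$k\in\Z$. The \emph{enclosure} $\cl(\mathcal F)$ of a filter $\mathcal F$ is
generated by the intersections of such half-spaces that belong to $\mathcal F$.
In particular, it has a basis of closed convex sets. The \emph{face} $F(x,F_0)$
is generated by the intersections of such half-spaces, closed or open, that
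contain a neighborhood of $x$ in $x+F_0$. A \emph{chimney} of direction $F$ is
a filter $\cl(F(x,F_0)+F)$; its germ is defined by shortening, as above. It is
\emph{splayed} if $F$ is spherical, and \emph{solid} if only finitely many
elements of $W^v$ fix the direction of its affine span pointwise. Splayed
chimneys are solid. The enclosure of a sector-face is a chimney of the same
direction.

\subsection{Axioms}

A \emph{masure} is a set $\I$ covered by \emph{apartments}, each identified
with $\A$ up to the affine Weyl group
$W^v\ltimes\bigoplus_i\Z\alpha_i^\vee$. An \emph{isomorphism} of apartments is
a bijection that respects these identifications. To contain or to fix a filter
means to contain or to fix pointwise one of its elements. The following axioms
are required.
\begin{itemize}
\item[(MA2)] Let $\mathcal F$ be a point, a germ of a preordered interval
$(x,y]$ at $x$, a generic ray or a solid chimney of an apartment $A$. If an
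apartment $A'$ contains $\mathcal F$, then some isomorphism $A\to A'$ fixes
$\cl(\mathcal F)$.
\item[(MA3)] A germ $\mathfrak R$ of a splayed chimney, and a face or germ of a
solid chimney $\mathcal F$, always lie in a common apartment.
\item[(MA4)] Between two apartments containing such $\mathfrak R$ and
$\mathcal F$, some isomorphism fixes $\cl(\mathfrak R\cup\mathcal F)$.
\end{itemize}
The further axiom (MAO) of \cite{Heb21} will not be needed. We fix an apartment
and identify it with $\A$. Here are the cases of the axioms that we use.

\begin{lemma}\label{lemAx}
Let $x$ be a point of an apartment $A$, and let $A'$ be an apartment.
\begin{enumerate}
\item Any two sector-germs lie in a common apartment.
\item Let $S$ be a sector of $A$ based at $x$ and $\q$ be a sector-germ. Some
isomorphism from $A$ onto an apartment containing $\q$ fixes a neighborhood of
$x$ in $\overline S$.
\item If $A'$ contains $x$ and a spherical sector-face $y+F$ of $A$, some
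isomorphism $A\to A'$ fixes $x+\Fb$ and a shortening of $y+F$.
\item If $A'$ contains a sector of $A$ based at $x$, then $x\in A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is a case of (MA3).

(2) The enclosure of the face defined by $S$ at $x$ is a chimney of direction
$F^v(I)$. It spans $A$, so it is solid, and it is its own germ. Apply (MA3) and
then (MA2).

(3) Take $y'\in y+F$ and a ray from $y'$ directed by a vector of $F$ (just the
point $y'$ if $F=\{0\}$). Each root has constant sign on $F$, so this generic
ray has the same enclosure as $y'+F$. By (MA2), $A'$ contains this splayed
chimney, and also $\cl(x)$, hence the face $F(x,F^v(I))$. By (MA4), some
isomorphism fixes a closed convex set containing $x$ and a shortening of $y+F$.
Such a set contains $x+\Fb$.

(4) Apply (MA2) to the germ at $x$ of an interval $(x,y]$ in the sector.
\end{proof}

\subsection{Charts, retractions and group action}

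We call \emph{chart} a bijection from $\A$ onto an apartment, obtained by
composing an element of $W^v\ltimes\A$ with an isomorphism. All translations
are allowed, so the origin of a chart can be moved freely. For a sector-germ
$\s$ of sign $\sigma$, an \emph{$\s$-chart} is a chart $\varphi$ such that
$\varphi(\sigma C)$ has germ $\s$. By Lemma~\ref{lemAx}~(3), an apartment
containing $\s$ has $\s$ among its own sector-germs, with the same sign. So if
$\varphi$ is any chart of this apartment, $\varphi\circ w$ is an $\s$-chart for
some $w\in W^v$. Two $\s$-charts of one apartment differ by a translation. By
Lemma~\ref{lemAx}~(2), every point is $\varphi(0)$ for some $\s$-chart
$\varphi$.

Let $A$ be an apartment containing $\s$. The \emph{retraction} onto $A$ with
center $\s$ is the map $\rho:\I\to A$ whose restriction to each apartment
containing $\s$ is the isomorphism onto $A$ fixing $\s$ \cite[2.6]{Rou11}. If
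$\varphi$ is an $\s$-chart, then $\rho\circ\varphi$ is an $\s$-chart of $A$.

In the statements that mention $G$, we assume as in \cite{Heb21} that $G$ is a
group acting strongly transitively on $\I$ by vectorially Weyl automorphisms.
Thus $G$ sends charts to charts and induces all the isomorphisms in the axioms.
We also assume, as there, that the stabilizer of $\A$ acts on it through
$W^v\ltimes Y$.

\section{Splitting of segments}\label{secSplit}

\subsection{Translations}

\begin{lemma}\label{lemRigid}
Let $F$ be $C$, $-C$ or some $F_i$. Let $\varphi,\psi$ be charts such that
$\psi(c+F)\subset\varphi(c'+F)$ for some $c,c'\in\A$. If $\varphi(a)=\psi(b)$,
then $\varphi(a+v)=\psi(b+v)$ for all $v\in\Fb$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemAx}~(3), an isomorphism $h:\psi(\A)\to\varphi(\A)$ fixes
$\psi(b+\Fb)$ and a shortening of $\psi(c+F)$. The element $\varphi^{-1}h\psi$
of $W^v\ltimes\A$ sends $b$ to $a$, and sends a translate of $F$ into $c'+F$.
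Its linear part therefore maps $\Fb$ into itself, and so fixes $\Fb$ pointwise
by (W1). Hence $\psi(b+v)=h\psi(b+v)=\varphi(a+v)$.
\end{proof}

Let $\s$ be a sector-germ of sign $\sigma$. Any two $\s$-charts satisfy the
hypothesis of the lemma with $F=\sigma C$. Hence the formula
\[\varphi(a)+_\s u=\varphi(a+\sigma u)\qquad
(\varphi\text{ an $\s$-chart},\ a\in\A,\ u\in\Cb)\]
defines $x+_\s u$ unambiguously for every $x\in\I$. Clearly
$(x+_\s u)+_\s u'=x+_\s(u+u')$. The set $x+_\s C$ belongs to the filter $\s$,
so it meets every other element of $\s$.

\subsection{Splitting with respect to a sector-germ}

\begin{lemma}\label{lemSplit}
Let $\varphi$ be a chart, $u\in\Cb$ and $\q$ be a sector-germ. There exist
$0=t_0<\dots<t_m=1$, $\q$-charts $\psi_1,\dots,\psi_m$ and
$w_1,\dots,w_m\in W^v$ such that, for each $j$, the maps $\varphi$ and
$\psi_j\circ w_j$ agree on the segment $[t_{j-1}u,t_ju]$ and on a nonempty open
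subset of $\A$.
\end{lemma}

\begin{proof}
Let $t\in[0,1]$ and $\sigma=\pm$. By Lemma~\ref{lemAx}~(2), an isomorphism $h$
from $\varphi(\A)$ onto an apartment containing $\q$ fixes $\varphi(V)$, where
$V$ is a neighborhood of $tu$ in $tu+\sigma\Cb$. Write $h\varphi=\psi w$, with
$\psi$ a $\q$-chart and $w\in W^v$. Then $\varphi=\psi w$ on $V$. The set $V$
has nonempty interior and contains the segment from $tu$ to
$(t+\sigma\epsilon_t)u$, for some $\epsilon_t>0$ that we choose to suit both
signs.

Finitely many of the intervals $(t-\epsilon_t,t+\epsilon_t)$ cover $[0,1]$. Cut
$[0,1]$ at their centers and endpoints. Each piece then lies in some
$[t-\epsilon_t,t]$ or $[t,t+\epsilon_t]$.
\end{proof}

\subsection{Case of adjacent sector-germs}

Two positive sector-germs $\s$ and $\q$ are \emph{$i$-adjacent} if there is an
$\s$-chart $\beta$ such that $\beta\circ r_i$ is a $\q$-chart. This relation is
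symmetric.

\begin{prop}\label{propAdj}
Let $\s$ and $\q$ be $i$-adjacent.
\begin{enumerate}
\item For all $x\in\I$ and $v\in F_i$, one has $x+_\s v=x+_\q v$.
\item Let $\varphi$ be an $\s$-chart, $\psi$ be a $\q$-chart and $w\in W^v$. If
$\varphi=\psi\circ w$ on a nonempty open set, then $w\in\{1,r_i\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $E$ be the set of points $x$ for which the equality holds for all
$v\in F_i$. It contains $\beta(\A)$, because $r_i$ fixes $F_i$. Let $x\in\I$.
Choose an $\s$-chart $\varphi$ with $\varphi(0)=x$, and $u\in C$ with
$\varphi(u)\in\beta(\A)$. Apply Lemma~\ref{lemSplit} and put
$x_j=\varphi(t_ju)$, so that $x_m\in E$. If $x_j\in E$, then
\[\psi_j(t_jw_ju+F_i)=x_j+_\q F_i=x_j+_\s F_i=\varphi(t_ju+F_i).\]
So Lemma~\ref{lemRigid} applies to $\varphi$, $\psi_j$ and $F_i$. At the point
$x_{j-1}$, which lies in the images of both charts, it gives $x_{j-1}\in E$. By
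descending induction, $x=x_0\in E$.

(2) Take $a$ in the open set, and $v\in F_i$ so small that $a+v$ also belongs
to it. By (1),
\[\psi(wa+wv)=\varphi(a+v)=\varphi(a)+_\s v=\varphi(a)+_\q v=\psi(wa+v).\]
Thus $wv=v$, and (W2) gives $w\in\{1,r_i\}$.
\end{proof}

\section{Distances of positive and of negative type}\label{secSigned}

\subsection{Definition}

Fix a norm $|\cdot|$ on $\A$. Since $C$ is a nonempty open convex cone, the
formula
\[\|v\|=\inf\{|u|+|u'|\ :\ u,u'\in\Cb,\ v=u-u'\}\]
defines a seminorm on $\A$. It satisfies $\|v\|\geq|v|$, so it is a norm, and
$\|u\|=|u|$ for $u\in\Cb$. For a sector-germ $\s$ and $x,x'\in\I$, let
$U_\s(x,x')$ be the set of $(u,u')\in\Cb\times\Cb$ such that
$x+_\s u=x'+_\s u'$.

\begin{defprop}
The formula $d_\s(x,x')=\inf\{|u|+|u'|:(u,u')\in U_\s(x,x')\}$ defines a
distance on $\I$, said to be of \emph{positive} or \emph{negative type}
according to the sign of $\s$. For every $\s$-chart $\varphi$ and all
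$a,b\in\A$,
\begin{equation}\label{eqNorm}
d_\s(\varphi(a),\varphi(b))=\|a-b\|.
\end{equation}
\end{defprop}

\begin{proof}
The sets $x+_\s C$ and $x'+_\s C$ meet, so $d_\s$ is finite. Symmetry and
\eqref{eqNorm} are immediate from the definitions. If $(u,u')\in U_\s(x,x')$
and $(v',v'')\in U_\s(x',x'')$, then $(u+v',u'+v'')\in U_\s(x,x'')$. This gives
the triangle inequality.

Suppose that $d_\s(x,x')=0$, and let $A'$ be an apartment containing $x'$ and
$\s$. Given $v\in C$, there is $(u,u')\in U_\s(x,x')$ with $u$ so small that
$v-u\in C$. Then $x+_\s v=x'+_\s(u'+v-u)\in A'$. So $A'$ contains the sector
$x+_\s C$, and therefore $x$, by Lemma~\ref{lemAx}~(4). Now \eqref{eqNorm}
gives $x=x'$.
\end{proof}

\subsection{Equivalence of the distances of a given type}

Let $\kappa\geq1$ be an upper bound for the operator norms of the $r_i$ on
$(\A,\|\cdot\|)$.

\begin{theorem}\label{thmMain}
Let $d_1,d_2$ be the distances associated with any two norms on $\A$ and any
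two sector-germs of the same sign. Then there are $k,\ell>0$ such that
$kd_1\leq d_2\leq\ell d_1$.
\end{theorem}

\begin{proof}
Two norms on $\A$ are equivalent, so for a fixed germ they give equivalent
distances. We may thus use a single norm. The axioms are unchanged when $C$ and
$-C$ are exchanged, so we may take the two germs $\s,\q$ to be positive.

Assume first that $\s$ and $\q$ are $i$-adjacent. Let $x\in\I$ and $u\in\Cb$,
and apply Lemma~\ref{lemSplit} to an $\s$-chart $\varphi$ with $\varphi(0)=x$.
By Proposition~\ref{propAdj}~(2), every $w_j$ is $1$ or $r_i$. Using
\eqref{eqNorm} in the $\q$-charts $\psi_j$, we get
\[d_\q(x,x+_\s u)\leq\sum_{j=1}^m d_\q\big(\varphi(t_{j-1}u),\varphi(t_ju)\big)
=\sum_{j=1}^m(t_j-t_{j-1})\|w_ju\|\leq\kappa|u|.\]
Consequently, for $x,x'\in\I$ and $(u,u')\in U_\s(x,x')$,
\[d_\q(x,x')\leq d_\q(x,x+_\s u)+d_\q(x'+_\s u',x')\leq\kappa(|u|+|u'|).\]
Taking the infimum yields $d_\q\leq\kappa d_\s$.

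In general, Lemma~\ref{lemAx}~(1) provides an $\s$-chart $\beta$ and
$w=r_{i_1}\cdots r_{i_n}$ such that $\beta w$ is a $\q$-chart. The germs of the
sectors $\beta r_{i_1}\cdots r_{i_p}(C)$, for $0\leq p\leq n$, lead from $\s$
to $\q$, and consecutive ones are adjacent. Hence
$\kappa^{-n}d_\s\leq d_\q\leq\kappa^nd_\s$.
\end{proof}

\subsection{Apartments, retractions and action of $G$}

\begin{cor}\label{corSigned}
Equip $\I$ with $d_\s$.
\begin{enumerate}
\item On each apartment, $d_\s$ is equivalent to the distance given by a norm.
In particular, it induces the affine topology.
\item A retraction whose center $\q$ has the sign of $\s$ is Lipschitz. It is
$1$-Lipschitz if $\q=\s$.
\item Every element of $G$ is Lipschitz.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The apartment contains a germ $\q$ of the sign of $\s$. Apply
\eqref{eqNorm} to $d_\q$, and then Theorem~\ref{thmMain}.

(2) The retraction $\rho$ sends $\q$-charts to $\q$-charts, so
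$\rho(x+_\q u)=\rho(x)+_\q u$. Thus
$U_\q(x,x')\subset U_\q(\rho(x),\rho(x'))$, and $\rho$ is $1$-Lipschitz for
$d_\q$. Apply Theorem~\ref{thmMain}.

(3) An element $g$ sends $\s$-charts to $g\s$-charts, so it is an isometry from
$(\I,d_\s)$ to $(\I,d_{g\s})$. The germ $g\s$ has the sign of $\s$, and
Theorem~\ref{thmMain} applies again.
\end{proof}

\section{Mixed distances}\label{secMixed}

A \emph{mixed distance} is a sum $d_++d_-$, with $d_+$ of positive type and
$d_-$ of negative type. Let $\I_0=G.0$ be the set of vertices of type $0$, and
let $\rho_\pm$ be the retraction onto $\A$ with center $\pm\infty$. To prove
that $\I_0$ is discrete, we replace the finiteness theorem used in \cite{Heb21}
by the following elementary fact. It is due to H\'ebert (see
\cite[Section~4]{Heb17} and \cite[3.1.2]{Heb20}), and it follows quickly from
Lemma~\ref{lemSplit}.

\begin{lemma}\label{lemTwo}
If $x\in\I$ satisfies $\rho_+(x)=\rho_-(x)$, then $x\in\A$.
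\end{lemma}

\begin{proof}
Choose a $(+\infty)$-chart $\varphi$ with $\varphi(0)=x$, and $u\in C$ such
that $y=\varphi(u)$ lies in $\A$. Apply Lemma~\ref{lemSplit} with $\q=-\infty$.
The maps $\rho_+\varphi$ and $\rho_-\psi_j$ are translations of $\A$, so
\[y-\rho_+(x)=u,\qquad y-\rho_-(x)=\sum_j(t_j-t_{j-1})w_ju.\]
Hence $\sum_j(t_j-t_{j-1})(u-w_ju)=0$. By (W3) and the independence of the
$\alpha_i^\vee$, we get $w_ju=u$ for all $j$. Since $\psi_j$ is a
$(-\infty)$-chart, this gives
\[\varphi(t_{j-1}u)=\varphi(t_ju)+_{-\infty}(t_j-t_{j-1})u.\]
Composing these translations, we find $x=y+_{-\infty}u=y-u\in\A$.
\end{proof}

\begin{theorem}\label{thmMixed}
Any two mixed distances are equivalent. For each of them:
\begin{enumerate}
\item the elements of $G$ are Lipschitz;
\item every apartment inherits its affine topology;
\item all retractions centered at sector-germs are Lipschitz;
\item $\I_0$ is discrete.
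\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence, (1) and (2) follow from Theorem~\ref{thmMain} and
Corollary~\ref{corSigned}, applied to each summand. A retraction onto $A$ with
center of sign $\sigma$ is Lipschitz for $d_\sigma$. On $A$, the distances
$d_\sigma$ and $d_++d_-$ are equivalent by Corollary~\ref{corSigned}~(1). This
proves (3).

For (4), note first that $\I_0\cap\A\subset Y$. Indeed, if $g.0\in\A$, then by
(MA2) some $h\in G$ fixes $g.0$ and maps $g.\A$ onto $\A$. The element $hg$
stabilizes $\A$, so $g.0=hg.0\in Y$. At each point, $\rho_\pm$ agrees with an
element of $G$, and therefore $\rho_\pm(\I_0)\subset Y$.

The maps $\rho_\pm$ are continuous and fix $0$, and $Y$ is discrete in $\A$. So
every $x\in\I_0$ close enough to $0$ satisfies $\rho_+(x)=\rho_-(x)=0$. By
Lemma~\ref{lemTwo}, such an $x$ lies in $\A$, whence $x=\rho_+(x)=0$. Thus $0$
is isolated in $\I_0$. As $G$ acts by homeomorphisms and is transitive on
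$\I_0$, every point of $\I_0$ is isolated.
\end{proof}

\end{document}
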